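# The BGMN decomposition in all ranks: quantum cohomology and noncommutative motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the moduli space of stable bundles of rank $r$ and fixed determinant of coprime degree on a curve $C$ of genus $g\ge2$. For every $r$, we prove that the quantum cohomology and the rational noncommutative motive of $M$ decompose into pieces given by products of the Jacobian and the symmetric powers $\mathrm{Sym}^nC$, $n\le g-1$. We give a closed formula for the multiplicities. For very general $C$, they are the only possible multiplicities in a semiorthogonal decomposition of $D^b(M)$ into such products. As an application, we disprove a conjecture of Xu and Yau in rank four.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge2$, with Jacobian $J$ and symmetric powers $C_n$. We set $C_n=\emptyset$ for $n<0$. Fix $r\geq 2$ and a line bundle $L$ of degree $d$ prime to $r$. Let $M=M_C(r,L)$ be the Fano manifold of stable bundles of rank $r$ and determinant $L$.

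### Known results

In rank two, Narasimhan and Belmans–Galkin–Mukhopadhyay (BGMN) conjectured that $D^b(M)$ has a semiorthogonal decomposition into two copies of $D^b(C_n)$ for each $n\le g-2$ and one copy of $D^b(C_{g-1})$. The blocks were constructed by Tevelev–Torres [TT] and Xu–Yau [XY], and Tevelev [Te] proved that they generate.

The same list of varieties appears in the Grothendieck ring [BGM] and in quantum cohomology. By work of Muñoz [Mu], the generalized eigenspaces of quantum multiplication by $c_1(M)$ are the cohomology groups of these symmetric powers; see [TT, §1].

In higher rank, one expects $M$ to be built in the same way from products of symmetric powers and Jacobians [GL, LM]. Much less is known.

- Gómez–Lee [GL] proved the corresponding identity of motivic classes in rank three. They conjectured that the motive of $M$ is a sum of motives of such products in every rank.
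- Lee–Moon [LM] and Xu [X] embedded some of the expected blocks in $D^b(M)$. Xu–Yau [XY, Conjecture 1] predicted the shape of a complete list.
- Daemi–Iida–Scaduto [DIS] computed part of the spectrum of the related instanton homology in rank three.

The Harder–Narasimhan recursion [Za, dB] expresses the motivic class of $M$ through symmetric powers and Jacobians in every rank. But it is an alternating sum with denominators, and it does not show that the multiplicities are nonnegative. To our knowledge, nonnegativity was open for $r\ge4$, even modulo Tate twists, and the quantum decomposition was open for $r\ge3$.

### The multiplicities

Take variables $y,s_0,s_1,\dots$. To a monomial $\mathfrak m=y^hs_{b_1}\cdots s_{b_k}$ attach the variety
$$Y_{\mathfrak m}=J^h\times C_{g-1-b_1}\times\dots\times C_{g-1-b_k}.$$
With a further variable $v$, put $\kappa=v-v^{-1}$ and $[n]=(v^n-v^{-n})/\kappa$, and define
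$$f(t)=\sum_{x\in\mathbb Z}s_{|x|}t^x,\qquad z_i=f(v^{2i+1})+\frac{y}{\kappa^2[i][i+1]},\qquad \beta_n=z_1\cdots z_{n-1}.$$
Summing over all compositions of $r$, set
$$\Phi_{r,d}(v)=\sum_{n_1+\dots+n_k=r}\beta_{n_1}\cdots\beta_{n_k}\prod_{i=1}^{k-1}\frac{-y\,v^{(n_i+n_{i+1})(2\theta_i-1)}}{\kappa^2\,[n_i+n_{i+1}]}, \tag{1}$$
where $\theta_i$ is the fractional part of $-(n_1+\dots+n_i)d/r$.

The series $\Phi_{r,d}(v)$ is homogeneous of degree $r-1$ in $y,s_0,s_1,\dots$, and it does not depend on $g$. Its coefficients are Laurent polynomials in $v$ (Lemma 4.1). Define $m(\mathfrak m)$ by
$$\Phi_{r,d}(1)=\sum_{\mathfrak m}m(\mathfrak m)\,\mathfrak m .$$

### Results

Let $\mathrm{Hod}$ be the Tannakian group of polarizable rational Hodge structures modulo Tate twists. The *Hodge atoms* of Katzarkov–Kontsevich–Pantev–Yu [KKPY] are the pieces into which big quantum cohomology splits at a general Hodge class. We recall them in §2. In the following theorem, $\mathfrak m$ runs over the monomials of degree $r-1$ with $Y_{\mathfrak m}\neq\emptyset$.

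**Theorem A.** *For all coprime $r\geq 2$ and $d$, the numbers $m(\mathfrak m)$ are nonnegative integers. For every curve $C$ of genus $g\ge2$, the following hold.*

1. *Each $Y_{\mathfrak m}$ has a single Hodge atom. The Hodge atoms of $M$ are exactly these, with multiplicities $m(\mathfrak m)$.*
2. *Let $E_\lambda\subset H^*(M,\mathbb C)$ be the generalized eigenspaces of small quantum multiplication by $c_1(M)$. There are integers $m_\lambda(\mathfrak m)\ge0$ with $\sum_\lambda m_\lambda(\mathfrak m)=m(\mathfrak m)$ and isomorphisms of $\mathrm{Hod}$-representations*
$$E_\lambda\cong\bigoplus_{\mathfrak m}H^*(Y_{\mathfrak m},\mathbb C)^{\oplus m_\lambda(\mathfrak m)}.$$
3. *In the Grothendieck ring of dg categories tensored with $\mathbb Q$,*
$$[D^b(M)]=\sum_{\mathfrak m} m(\mathfrak m)[D^b(Y_{\mathfrak m})].$$
4. *The rational Chow motives $h(M)$ and $\bigoplus h(Y_{\mathfrak m})^{\oplus m(\mathfrak m)}$ are isomorphic modulo Tate twists. Hence the rational noncommutative motives satisfy*
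$$U(D^b(M))\cong\bigoplus_{\mathfrak m}U(D^b(Y_{\mathfrak m}))^{\oplus m(\mathfrak m)}.$$

Part (2) extends the description of Muñoz's eigenspaces to every rank. Part (4) proves the motivic conjecture of Gómez–Lee modulo Tate twists in every rank.

To state the first cases, put
$$\varphi_0=s_0+2\sum_{b\ge1}s_b,\qquad \varphi_1=\sum_{b\ge1}b^2s_b,\qquad \varphi_2=\sum_{b\ge1}\frac{b^2(b^2-1)}{12}s_b .$$
We show in §5 that
$$\Phi_{2,d}(1)=\varphi_0,\qquad \Phi_{3,d}(1)=\varphi_0^2+2y\varphi_1,\qquad \Phi_{4,d}(1)=\varphi_0^3+7y\varphi_0\varphi_1+5y^2\varphi_2. \tag{2}$$
The first formula is the BGMN list. In rank four and genus two, the list is
$$C^3+6\,C^2+12\,C+8\,\mathrm{pt}+7\,(J\times C)+14\,J.$$

Call $C$ *Hodge-generic* if the Mumford–Tate group of $H^1(C)$ is $\mathrm{GSp}_{2g}$. A very general curve has this property.

**Theorem B.** *Let $C$ be Hodge-generic.*

1. *Suppose $D^b(M)=\langle D^b(Z_1),\dots,D^b(Z_N)\rangle$, where each $Z_i$ is a product of copies of $J$ and of $C_n$ with $n\le g-1$. Then the $Z_i$ are the $Y_{\mathfrak m}$, with multiplicities $m(\mathfrak m)$.*
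2. *Let $r=4$. Let $\Lambda_0,\Lambda_1\subset\mathbb N^3$ be finite sets that are closed under decreasing coordinates. Then $D^b(M)$ has no semiorthogonal decomposition whose blocks are the $D^b(C_{n_1}\times C_{n_2}\times C_{n_3})$ for $n\in\Lambda_0\sqcup\Lambda_1$.*

For $\mathrm{SL}_4$, [XY, Conjecture 1] predicts a decomposition of $D^b(M)$ as in (2), with each $\Lambda_l$ cut out by a linear inequality. A finite set of this kind is closed under decreasing coordinates. So this prediction fails in every genus $g\ge2$.

**What is not proved.** We do not construct the semiorthogonal decomposition itself, and its existence remains open for $r\ge3$. We also do not compute the eigenvalues $\lambda$ or prove the motivic conjecture with Tate twists retained. The nonnegativity and the quantum statements rest on the results of the preprints [I1, I2, IK, KKPY] stated in §2.

**Method.** As in [Th, TT], we use wall-crossing for stable pairs; see [MR] for its motivic form in higher rank. We add generic parabolic weights, as in [BH], so that every wall has exactly two stable factors. This expresses $[M]$ as a signed combination of the $[Y_{\mathfrak m}]$ without dividing by $\mathbb L-1$, where $\mathbb L=[\mathbb A^1]$. The new step is to use quantum cohomology to control the signs: the coefficients count atoms, so they are nonnegative integers.

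## 2. A positivity principle

Let $X$ be a connected smooth projective variety. Its big quantum product, restricted to Hodge classes as parameters, is an analytic family of $\mathrm{Hod}$-equivariant products on $H^*(X)$. The base is a connected smooth non-archimedean space $B_X^{\mathrm{Hod}}$.

Let $U_X\subset B_X^{\mathrm{Hod}}$ be the dense open set on which multiplication by the Euler vector field has the largest number of distinct eigenvalues. Over $U_X$ these eigenvalues form a finite étale cover. Hodge atoms are the connected components of such covers, identified by the decomposition theorems for blowups and projective bundles.

The *chemical formula* $\mathrm{CF}(X)$ is the sum of the atoms of $X$, each component being counted with its degree. It lies in the free abelian group on the set of atoms, and it is extended additively to disjoint unions.

We use the following facts from [KKPY]. They rest on theorems of Iritani [I1, I2] and Iritani–Koto [IK].

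- **(A1)** $\mathrm{CF}(X)$ has nonnegative integer coefficients. Each atom determines an isomorphism class of $\mathrm{Hod}$-representations. The representations attached to $\mathrm{CF}(X)$, with multiplicities, are the generalized eigenspaces at any point of $U_X$.
- **(A2)** If $Z\subset X$ is smooth of codimension $c\ge2$, then $\mathrm{CF}(\mathrm{Bl}_ZX)=\mathrm{CF}(X)+(c-1)\mathrm{CF}(Z)$. If $V$ is a vector bundle of rank $c$ on $X$, then $\mathrm{CF}(\mathbb P V)=c\,\mathrm{CF}(X)$.
- **(A3)** If $K_X$ is nef, then $\mathrm{CF}(X)$ is a single atom, with representation $H^*(X)$.

Put $\mathcal K=\big(K_0(\mathrm{Var}_{\mathbb C})/(\mathbb L-1)\big)\otimes\mathbb Q$.

**Lemma 2.1.** *Let $X$ be smooth and projective. Suppose $[X]=\sum a_i[Y_i]$ in $\mathcal K$, where $a_i\in\mathbb Q$ and the $Y_i$ are connected smooth projective varieties with nef canonical class. Then*
$$\mathrm{CF}(X)=\sum a_i\,\mathrm{CF}(Y_i).$$
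*If the $\mathrm{Hod}$-representations $H^*(Y_i)$ are pairwise non-isomorphic, then every $a_i$ is a nonnegative integer.*

*Proof.* By Bittner's theorem [Bi], $K_0(\mathrm{Var}_{\mathbb C})$ is generated by smooth projective varieties. The relations are $[\emptyset]=0$ and $[\mathrm{Bl}_ZX]-[E]=[X]-[Z]$, where $E$ is the exceptional divisor.

By (A2), $\mathrm{CF}$ respects these relations. Since $\mathrm{CF}(X\times\mathbb P^1)=2\,\mathrm{CF}(X)$, it vanishes on the ideal $(\mathbb L-1)$. It therefore extends linearly to $\mathcal K$, which proves the first assertion.

Under the last hypothesis, the $\mathrm{CF}(Y_i)$ are distinct atoms by (A3). So $a_i$ is a coefficient of $\mathrm{CF}(X)$, and (A1) applies. ∎

The lemma applies to the varieties $Y_{\mathfrak m}$. Indeed, $K_J=0$, and by [Ma] we have $K_{C_n}\equiv(g-1-n)\eta+\Theta$. Here $\eta$ is ample and $\Theta$ is the pullback of the theta divisor, so $K_{C_n}$ is nef for $n\le g-1$.

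## 3. Wall-crossing modulo $\mathbb L-1$

Fix $g$. Let $R=\mathbb Q[y,s_0,\dots,s_{g-1}]$, with all variables in degree one. Define a ring homomorphism
$$\mathrm{ev}_C:R\to\mathcal K,\qquad \mathfrak m\mapsto[Y_{\mathfrak m}].$$
This section proves the following.

**Proposition 3.1.** *There is a homogeneous polynomial $\Psi\in R_{r-1}$ such that $[M_C(r,L)]=\mathrm{ev}_C(\Psi)$ for every curve $C$ of genus $g$ and every $L$ of degree $d$.*

We use the standard facts that an algebraic space of finite type over $\mathbb C$ has a class in $K_0(\mathrm{Var}_{\mathbb C})$, and that a morphism which is bijective on $\mathbb C$-points gives an equality of classes. Both also hold over a base.

Stratify $\mathrm{Pic}^{g-1+x}(C)$ by $h^0$. Riemann–Roch and Serre duality then give, for $x\ge0$,
$$[C_{g-1+x}]=\mathbb L^x[C_{g-1-x}]+(1+\mathbb L+\dots+\mathbb L^{x-1})[J]. \tag{3}$$
Set $s_b=0$ in $R$ for $b\ge g$. Then for every $x\in\mathbb Z$,
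$$[C_{g-1+x}]=\mathrm{ev}_C\big(s_{|x|}+\max(x,0)\,y\big)\quad\text{in }\mathcal K. \tag{4}$$

### 3.1. Parabolic pairs

Fix $p\in C$. Choose a set $A\subset(0,1/r^2)$ of $r$ real numbers such that $A\cup\{1\}$ is linearly independent over $\mathbb Q$.

A *type* is a pair $\gamma=(I,e)$ with $\emptyset\ne I\subseteq A$ and $e\in\mathbb Z$. Its rank is $|I|$, its parabolic degree is $\operatorname{pdeg}\gamma=e+\sum_{a\in I}a$, and its slope is $\mu(\gamma)=\operatorname{pdeg}\gamma/|I|$. By the choice of $A$, *distinct types have distinct slopes.*

A parabolic bundle of type $\gamma$ is a vector bundle $E$ of rank $|I|$ and degree $e$, with a decreasing real filtration of $E_p$. The graded pieces have dimension one at the elements of $I$ and vanish elsewhere. Subbundles and quotient bundles carry the induced filtrations, and types are additive in exact sequences.

Write $\mathcal Hom(E,F)\subset E^\vee\otimes F$ for the sheaf of maps preserving the filtrations. Its colength depends only on the types of $E$ and $F$. So its Euler characteristic depends only on these types and on $g$.

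We recall three standard facts; see [MS, BH].

- The group $H^1(\mathcal Hom(E,F))$ classifies parabolic extensions of $E$ by $F$.
- For a nonzero morphism $\phi:E\to F$, the slope of $E/\ker\phi$ is at most the slope of the saturation of $\operatorname{im}\phi$.
- A nonzero morphism between stable parabolic bundles of the same slope is an isomorphism.

Let $N_\gamma$ be the moduli space of stable parabolic bundles of type $\gamma$. It is a fine moduli space, since scalars are rigidified by choosing a nonzero vector in the one-dimensional step of the flag.

Let $\tau>\mu(\gamma)$. A pair $(E,s)$, with $E$ of type $\gamma$ and $0\ne s\in H^0(E)$, is *$\tau$-stable* if:

- **(a)** $\mu(G)<\tau$ for every nonzero subbundle $G\subseteq E$;
- **(b)** $\mu(Q)>\tau$ for every nonzero quotient bundle $E\to Q$ that kills $s$.

It is *$\tau$-semistable* if the weak inequalities hold.

The slope inequality for morphisms gives two vanishing statements for a $\tau$-stable pair $(E,s)$.

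- **(V1)** If $G$ is stable and $\mu(G)\ge\tau$, then $\operatorname{Hom}(G,E)=0$.
- **(V2)** If $Q$ is stable and $\mu(Q)\le\tau$, then every morphism $E\to Q$ that kills $s$ is zero.

It also shows that an endomorphism of $E$ killing $s$ is zero, so $(E,s)$ has no nontrivial automorphisms. Stability is an open condition, and (a) gives boundedness. Hence the $\tau$-stable pairs form an algebraic space $P^\tau_\gamma$ of finite type, with a universal family.

Call $\tau$ *critical* for $\gamma=(I,e)$ if $\tau=\mu(\gamma'')$ for a type $\gamma''=(I'',e'')$ with $I''\subsetneq I$. This type $\gamma''$ is then unique. Critical values are discrete, and $P^\tau_\gamma$ is constant between consecutive ones.

All these spaces map to $J$ by $E\mapsto(\det E)(-\deg E\cdot p)$. We work in the $\mathcal K$-module
$$\mathcal K_J=\big(K_0(\mathrm{Var}/J)/(\mathbb L-1)\big)\otimes\mathbb Q .$$
A product of spaces over $J$ is regarded as a space over $J$ through the sum of the two maps.

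### 3.2. Crossing one wall

Let $\tau=\mu(\gamma'')>\mu(\gamma)$ be critical, and let $\gamma'=(I\setminus I'',e-e'')$. Then $\mu(\gamma')<\tau$. Since distinct types have distinct slopes, $\tau$ is not critical for $\gamma'$. Write $P^\pm=P_\gamma^{\tau\pm\epsilon}$ for small $\epsilon>0$.

**Lemma 3.2.** *There is an integer $c(\gamma',\gamma'')$, depending only on the two types and on $g$, such that*
$$[P^-]-[P^+]=c(\gamma',\gamma'')\,[P^\tau_{\gamma'}\times N_{\gamma''}]\quad\text{in }\mathcal K_J.$$

*Proof.* Consider a $\tau$-semistable pair $(E,s)$. Call a subbundle *critical* if it has type $\gamma''$. Call a quotient *critical* if it has type $\gamma''$ and kills $s$. These are the only cases of equality in (a) and (b).

Thus $P^+$ consists of the semistable pairs with no critical quotient, and $P^-$ of those with no critical subbundle. Critical subbundles and quotients are semistable, by the weak forms of (a) and (b). They are therefore stable.

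*The locus $P^+\setminus P^-$.* Let $F$ be a critical subbundle of a semistable pair $(E,s)$. Put $E'=E/F$, and let $s'$ be the image of $s$. Since $\mu(E')<\tau$, we have $s'\ne0$.

The additive function $\operatorname{pdeg}-\tau\operatorname{rk}$ vanishes on $F$. So $(E',s')$ inherits the weak inequalities, and it is $\tau$-stable because $\tau$ is not critical for $\gamma'$. By (V1), every critical subbundle of $E$ maps to zero in $E'$. Hence $F$ is unique.

Conversely, take $F\in N_{\gamma''}$ and $(E',s')\in P^\tau_{\gamma'}$. Consider an extension
$$0\to F\to E\to E'\to0$$
together with a lift $s$ of $s'$. We claim that $(E,s)$ is $\tau$-semistable.

- Among subbundles of slope $>\tau$, one of minimal rank would be stable. It would map to zero in $E'$ by (V1), and it has no nonzero map to $F$.
- Among quotients of slope $<\tau$ that kill $s$, one of minimal rank would be stable. It receives no nonzero map from $F$. So it would be a quotient of $E'$ killing $s'$, contrary to (V2).

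This proves the claim. If $E\to Q$ is a critical quotient, then $F\to Q$ is nonzero by (V2), and so it is an isomorphism. Thus a critical quotient exists exactly when the extension splits compatibly with the sections.

Extensions with a lift of $s'$ are classified by $\mathbb H^1$ of the complex
$$\big[\mathcal Hom(E',F)\xrightarrow{\ \phi\mapsto\phi(s')\ }F\big],$$
placed in degrees $0$ and $1$. Indeed, local splittings $\sigma_i$ give the Čech cocycle $(\sigma_j-\sigma_i,\ s-\sigma_i(s'))$.

By (V2), $\mathbb H^0=0$. The differential has torsion cokernel, so it is surjective on $H^1$, and $\mathbb H^2=0$. The groups $\mathbb H^1$ therefore form a vector bundle $V^+$ on $P^\tau_{\gamma'}\times N_{\gamma''}$, of rank
$$e_+=\chi(F)-\chi(\mathcal Hom(E',F)).$$

The universal extension gives a morphism $\mathbb PV^+\to P^+$ over $J$. It is a bijection onto $P^+\setminus P^-$ on $\mathbb C$-points, because $F$ is unique, $\operatorname{Aut}F=\mathbb C^*$, and $\operatorname{Aut}(E',s')=1$.

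*The locus $P^-\setminus P^+$.* Let $E\to F$ be a critical quotient of a semistable pair, with kernel $E'$. As before, $(E',s)$ is $\tau$-stable. By (V2), every critical quotient of $E$ vanishes on $E'$, so $F$ is unique.

Conversely, take $F\in N_{\gamma''}$, $(E',s)\in P^\tau_{\gamma'}$ and an extension $0\to E'\to E\to F\to0$. A stable bundle of slope $>\tau$ has no nonzero map to $F$ or to $E'$, hence none to $E$. A map from $E$ to a stable bundle of slope $<\tau$ that kills $s$ vanishes on $E'$ by (V2), and then on $F$. So $(E,s)$ is $\tau$-semistable.

By (V1), a critical subbundle maps isomorphically to $F$. So one exists exactly when the extension splits. Also by (V1), $H^0(\mathcal Hom(F,E'))=0$. The groups $H^1(\mathcal Hom(F,E'))$ therefore form a vector bundle $V^-$ of rank
$$e_-=-\chi(\mathcal Hom(F,E')),$$
and $\mathbb PV^-$ maps bijectively onto $P^-\setminus P^+$ over $J$.

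Modulo $\mathbb L-1$, the projectivization of a vector bundle of rank $n$ has $n$ times the class of its base. The lemma follows with $c=e_--e_+$. ∎

### 3.3. Proof of Proposition 3.1

Let $1_J\in\mathcal K_J$ be the class of the identity of $J$. For any $u:Z\to J$, consider the $\mathcal K$-linear operator $[W]\mapsto[Z\times W]$ on $\mathcal K_J$. The automorphism $(z,j)\mapsto(z,u(z)+j)$ of $Z\times J$ shows that this operator sends $1_J$ to $[Z]\cdot1_J$. Thus, for $a\in\mathcal K$,
$$[W]=a\cdot1_J\quad\Longrightarrow\quad[Z\times W]=[Z]\,a\cdot1_J. \tag{5}$$

We prove the following statement by induction on $n$.

> For every type $\gamma$ of rank $n$ and every noncritical $\tau>\mu(\gamma)$, there are $\nu_\gamma\in R_{n-1}$ and $\pi^\tau_\gamma\in R_n$, independent of $C$, such that
> $$[N_\gamma]=\mathrm{ev}_C(\nu_\gamma)\cdot1_J\ \text{ in }\mathcal K_J,\qquad [P^\tau_\gamma]=\mathrm{ev}_C(\pi_\gamma^\tau)\ \text{ in }\mathcal K.$$

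For $n=1$ we have $N_\gamma=J$ and $P^\tau_\gamma=C_e$. The statement follows from (4).

Let $n\ge2$. The line subbundle spanned by a nonzero section has positive parabolic degree. So (b) shows that $P^\tau_\gamma$ is empty for $\tau\ge\operatorname{pdeg}\gamma/(n-1)$.

Start beyond this bound and cross the finitely many critical values $\tau_0$ down to $\tau$. Lemma 3.2, the induction hypothesis and (5) give
$$[P^\tau_\gamma]=\mathrm{ev}_C(\rho^\tau_\gamma)\cdot1_J,\qquad \rho^\tau_\gamma=\sum_{\tau_0}c(\gamma',\gamma'')\,\pi^{\tau_0}_{\gamma'}\,\nu_{\gamma''}\in R_{n-1}.$$
So we may take $\pi^\tau_\gamma=y\rho^\tau_\gamma$.

It remains to find $\nu_\gamma$. Tensoring with $\mathcal O(p)$ identifies $N_{(I,e)}$ with $N_{(I,e+n)}$ over $J$, so we may assume $e\ge2gn$. Then every stable $E$ has $H^1(E)=0$. Otherwise a nonzero map $E\to K_C$ would give a quotient line bundle of parabolic degree less than $2g-1<\mu(E)$.

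For $\tau$ slightly larger than $\mu(\gamma)$, a pair $(E,s)$ is $\tau$-stable exactly when $E$ is stable. Hence $P^\tau_\gamma$ is the projectivization of a vector bundle of rank $\chi=e+n(1-g)>0$ on $N_\gamma$. We take $\nu_\gamma=\rho^\tau_\gamma/\chi$. This completes the induction.

Finally, let $\gamma=(A,d)$. The weights are less than $1/r^2$ and $\gcd(r,d)=1$. So a parabolic bundle of type $\gamma$ is stable exactly when its underlying bundle is stable. Thus $N_\gamma$ is the full flag bundle of a Poincaré bundle at $p$ over the moduli space $M_C(r,d)$ of stable bundles of rank $r$ and degree $d$. It follows that
$$r!\,[M_C(r,d)]=\mathrm{ev}_C(\nu_\gamma)\cdot1_J .$$
Restricting to the fibre over $L(-dp)\in J$ proves the proposition, with $\Psi=\nu_\gamma/r!$. ∎

## 4. Proof of Theorem A

### 4.1. Identifying $\Psi$

Let $C$ be Hodge-generic. Consider the tensor category of Hodge structures generated by $H^1(C)$ and $\mathbb Q(1)$. Its Grothendieck ring is the representation ring of $\mathrm{GSp}_{2g}$, namely the polynomial ring
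$$\mathbb Z[\mathbb L^{\pm1}][\lambda_1,\dots,\lambda_g],\qquad \lambda_k=[\Lambda^kH^1(C)].$$
The category contains $H^*(M)$, because this ring is generated by Künneth components of Chern classes of a Poincaré bundle [AB].

Adjoin $v$ with $v^2=\mathbb L$, and write $\overline X=v^{-\dim X}\sum_i[H^i(X)]$. For $n\le g-1$,
$$v^n\,\overline{C_n}=\sum_{k\le n}(1+\mathbb L+\dots+\mathbb L^{n-k})\lambda_k,\qquad v^g\,\overline J=\lambda_g+\sum_{k<g}(1+\mathbb L^{g-k})\lambda_k .$$
These formulas are triangular. So $\overline{C_1},\dots,\overline{C_{g-1}},\overline J$ are free polynomial generators over $\mathbb Z[v^{\pm1}]$. Setting $v=1$ amounts to forgetting Tate twists, and we obtain:

**(I)** *The classes of $H^*(C_1),\dots,H^*(C_{g-1}),H^*(J)$ are algebraically independent in the representation ring of $\mathrm{Hod}$. In particular, the classes $[H^*(Y_{\mathfrak m})]$, for the monomials $\mathfrak m\in R_{r-1}$, are linearly independent.*

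For the second sentence, note that $s_{g-1}$ corresponds to a point, and its exponent in $\mathfrak m$ is determined by the other exponents.

**Lemma 4.1.** *The coefficients of $\Phi_{r,d}(v)$ lie in $\mathbb Z[v^{\pm1}]$. The polynomial $\Psi$ is obtained from $\Phi_{r,d}(1)$ by setting $s_b=0$ for $b\ge g$.*

*Proof.* Put $Z(t)=\sum_n[C_n]t^n$. We use the Hodge realization of del Baño's formula [dB, Theorem 4.11], which is the motivic form of Zagier's formula [Za]:
$$[M_C(r,d)]=\sum_{n_1+\dots+n_k=r}\frac{(-1)^{k-1}[J]^k\,\mathbb L^{(g-1)\sum_{i<j}n_in_j}}{(1-\mathbb L)^{k-1}}\prod_{j=1}^k\prod_{i=1}^{n_j-1}Z(\mathbb L^i)\prod_{i=1}^{k-1}\frac{\mathbb L^{(n_i+n_{i+1})\theta_i}}{1-\mathbb L^{n_i+n_{i+1}}}.$$
We also have $H^*(M_C(r,d))\cong H^*(J)\otimes H^*(M)$ by [AB, §9].

Substitute $y=\overline J$ and $s_b=\overline{C_{g-1-b}}$. By (3), $\overline{C_{g-1+x}}=s_x+[x]\,y$ for $x\ge0$. Hence
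$$\sum_n\overline{C_n}\,t^{n-g+1}=f(t)+\frac{y}{t+t^{-1}-v-v^{-1}}.$$
At $t=v^{2i+1}$ the denominator is $\kappa^2[i][i+1]$, so $Z(\mathbb L^i)=v^{(2i+1)(g-1)}z_i$. Also,
$$(1-\mathbb L)(1-\mathbb L^m)=v^{m+1}\kappa^2[m].$$

Each term of del Baño's formula is therefore the corresponding term of (1), multiplied by $y$ and by $v$ to the power
$$gk+(g-1)\Big(\sum_j(n_j^2-1)+2\sum_{i<j}n_in_j\Big)-(k-1)=r^2(g-1)+1.$$
This is the dimension of $M_C(r,d)$. So $\overline M$ equals $\Phi_{r,d}(v)$ after our substitution.

Distinct monomials of $R_{r-1}$ become distinct monomials in the free generators. Hence their coefficients in $\Phi_{r,d}(v)$ lie in $\mathbb Z[v^{\pm1}]$. Since $g$ is arbitrary, this holds for all coefficients.

Setting $v=1$ gives
$$[H^*(M)]=\sum_{\mathfrak m} m(\mathfrak m)[H^*(Y_{\mathfrak m})] \tag{6}$$
in the representation ring of $\mathrm{Hod}$. By Bittner's theorem, the map $X\mapsto[H^*(X)]$ on smooth projective varieties extends linearly to $\mathcal K$. Apply it to Proposition 3.1 and compare with (6). By (I), the coefficients of $\Psi$ are the numbers $m(\mathfrak m)$. ∎

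The polynomial $\Psi$ does not depend on the curve. We conclude that
$$[M]=\sum_{\mathfrak m}m(\mathfrak m)[Y_{\mathfrak m}]\quad\text{in }\mathcal K,\ \text{for every curve }C. \tag{7}$$

### 4.2. The four assertions

*Nonnegativity and part (1).* Given $\mathfrak m$, choose $g\geq2$ larger than all its indices $b_i$, and take a Hodge-generic curve of genus $g$. By (7), (I) and Lemma 2.1, $m(\mathfrak m)$ is a nonnegative integer.

For an arbitrary curve, (7) and the first assertion of Lemma 2.1 give $\mathrm{CF}(M)=\sum m(\mathfrak m)\,\mathrm{CF}(Y_{\mathfrak m})$. Together with (A3), this is part (1).

*Part (2).* Let $b_0\in B_M^{\mathrm{Hod}}$ be a point with nonzero Novikov parameter $q$ and all other parameters zero. At $b_0$, Euler multiplication is small quantum multiplication by $c_1(M)$. The variety $M$ is Fano of Picard rank one. By homogeneity, this operator is $\mathrm{Hod}$-equivariantly conjugate to a nonzero multiple of its value at $q=1$.

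By Hensel's lemma, the spectral projectors at $b_0$ extend to equivariant analytic projectors on a connected neighbourhood of $b_0$. Their images are subbundles extending the spaces $E_\lambda$. Since $\mathrm{Hod}$ is proreductive, the isomorphism type of the fibres of each subbundle is constant.

This neighbourhood meets the dense set $U_M$. At a point of the intersection, each fibre is a sum of generalized eigenspaces of Euler multiplication, and each such eigenspace occurs in exactly one of the fibres. Now apply (A1) and part (1).

*Part (3).* The measure $[X]\mapsto[D^b(X)]$ of Bondal–Larsen–Lunts [BLL] sends $\mathbb L$ to $1$. Apply it to (7).

*Part (4).* Let $Y$ be the disjoint union of $m(\mathfrak m)$ copies of each $Y_{\mathfrak m}$. This makes sense by nonnegativity.

The category of rational numerical motives is semisimple [Ja]. Its Grothendieck group modulo $\mathbb L-1$ is therefore free on the Tate-twist classes of simple objects. By (7), the numerical motives of $M$ and $Y$ have the same simple summands, up to Tate twists and with the same multiplicities.

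Both $h(M)$ and $h(Y)$ lie in the thick tensor subcategory generated by $h(C)$; for $h(M)$ see [dB]. So they are finite-dimensional in the sense of Kimura [Ki]. Numerically trivial endomorphisms of such motives are nilpotent, so direct sum decompositions and isomorphisms lift from numerical motives to Chow motives. We obtain
$$h(M)\cong\bigoplus_iN_i,\qquad h(Y)\cong\bigoplus_iN_i(k_i)$$
for some Chow motives $N_i$ and integers $k_i$.

Finally, rational Chow motives modulo Tate twists embed in rational noncommutative motives, with $h(X)\mapsto U(D^b(X))$ [Ta]. This completes the proof of Theorem A. ∎

## 5. Explicit multiplicities

**Proposition 5.1.** *For all $r\ge3$ and all $d$ prime to $r$,*
$$\Phi_{r,d}(1)\equiv\varphi_0^{r-1}+\frac{(r-1)(r-2)(r+3)}{6}\,y\,\varphi_0^{r-3}\varphi_1\pmod{y^2}.$$
*In particular, Jacobian factors occur in every rank $r\ge3$. Moreover, the formulas (2) hold.*

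*Proof.* Put $f_i=f(v^{2i+1})$ and $F_n=f_1\cdots f_{n-1}$. For every $r\geq2$, the part of (1) without $y$ is $F_r$. Its value at $v=1$ is $\varphi_0^{r-1}$.

*The linear term.* Let $\theta(n)$ be the fractional part of $-nd/r$. The coefficient of $y$ in (1) is
$$\frac1{\kappa^2}\Bigg(\sum_{i=1}^{r-1}\frac{F_r/f_i}{[i][i+1]}-\sum_{n=1}^{r-1}\frac{v^{r(2\theta(n)-1)}}{[r]}F_nF_{r-n}\Bigg).$$
Since $d$ is prime to $r$, the exponents $r(2\theta(n)-1)$ run through $2-r,4-r,\dots,r-2$. Hence
$$\sum_n\frac{v^{r(2\theta(n)-1)}}{[r]}=\frac{[r-1]}{[r]}=\sum_i\frac1{[i][i+1]}.$$

Now expand $f_i=f(v)+\kappa^2i(i+1)\varphi_1+O(\kappa^4)$. The terms $f(v)^{r-2}$ cancel exactly. Put $T_n=\sum_{i<n}i(i+1)=(n^3-n)/3$. The limit at $v=1$ is $\varphi_0^{r-3}\varphi_1$ multiplied by
$$\frac{r-1}{r}T_r-(r-1)-\frac2r\sum_{n<r}T_n=\frac{(r-1)(r-2)(r+3)}6 .$$

*Terms involving only $y$ and $s_0$.* In (1), the factor accompanying each $y$ tends to zero both as $v\to0$ and as $v\to\infty$. For $h\ge1$, the coefficient of $y^hs_0^{r-1-h}$ is therefore a Laurent polynomial that tends to zero at both ends. So it vanishes.

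This proves (2) for $r=2,3$. For $r=4$, it leaves only the coefficient of $y^2$.

*Rank four.* For odd $d$, formula (1) reads
$$\Phi_{4,d}(v)=z_1z_2z_3-\frac y{\kappa^2}\Big(\frac{z_1z_2}{[2]}+\frac{z_1^2}{[4]}\Big)+\frac{y^2z_1}{\kappa^4}\Big(\frac1{[3]}+\frac1{[3]^2}\Big)-\frac{y^3}{\kappa^6[2]^3}.$$
The coefficient of $y^2$ has the form $\kappa^{-4}(a_1f_1+a_2f_2+a_3f_3)$, with
$$a_2=\frac1{[2][3][4]}-\frac1{[2]^2},\qquad a_3=\frac1{[2]^2[3]}.$$
Since the coefficient of $y^2s_0$ vanishes, $a_1=-a_2-a_3$. So for $b\ge1$ the coefficient of $y^2s_b$ is
$$\kappa^{-2}\big(a_3[5b][2b]+a_2[4b][b]\big).$$
Using $[n]=n\big(1+(n^2-1)\kappa^2/24+O(\kappa^4)\big)$, its limit at $v=1$ is $5b^2(b^2-1)/12$. ∎

## 6. Proof of Theorem B

Suppose $D^b(M)=\langle D^b(Z_1),\dots,D^b(Z_N)\rangle$, with the $Z_i$ smooth and projective. Then
$$H^*(M)\cong\bigoplus_iH^*(Z_i)\quad\text{as representations of }\mathrm{Hod}. \tag{8}$$
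Indeed, the embeddings and their adjoints are Fourier–Mukai functors [Or], so they act on cohomology by algebraic correspondences. Semiorthogonality makes the map $\bigoplus H^*(Z_i)\to H^*(M)$ injective. The dimensions agree by additivity of Hochschild homology [Ku].

Part (1) follows from (6), (8) and the algebraic independence in (I).

For part (2), suppose that such a decomposition exists. For $x\in\mathbb Z^3$ with all $x_i\ge1-g$, let $w(x)\in\{0,1,2\}$ be the number of indices $l$ with $x+(g-1)(1,1,1)\in\Lambda_l$. The function $w$ is nonincreasing in each coordinate. By (4), (6), (8) and (I),
$$\sum_xw(x)\prod_{i=1}^3\big(s_{|x_i|}+\max(x_i,0)\,y\big)=\varphi_0^3+7y\varphi_0\varphi_1+5y^2\varphi_2\quad\text{in }R_3.$$
Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$. We compare four coefficients.

1. The coefficient of $ys_0^2$ is $0$. So $w(e_i)=0$ for each $i$. By monotonicity, $w(x)=0$ for every nonzero $x$ with nonnegative coordinates.
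2. The coefficient of $s_0^2s_1$ is $6$. So $\sum_iw(-e_i)=6$, which forces $w(-e_i)=2$ for each $i$. By monotonicity, $w(-e_i-e_j)=2$ for $i\ne j$.
3. The coefficient of $s_0s_1^2$ is $12$. The three points $-e_i-e_j$ contribute $6$, and the points $e_i+e_j$ contribute $0$. So $\sum_{i\ne j}w(e_i-e_j)=6$.
4. The coefficient of $ys_0s_1$ is $7$. So $\sum_{i\ne j}\sum_{a\ge1}a\,w(ae_i-e_j)=7$.

Subtracting the third identity from the fourth gives
$$\sum_{i\ne j}\sum_{a\ge2}a\,w(ae_i-e_j)=1.$$
Every nonzero term on the left is at least $2$, a contradiction. ∎
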